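# Nearly Morita equivalences for rigid objects: a criterion and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marsh and Palu proved that the endomorphism algebras of a rigid object and of its mutation are pseudo-Morita equivalent: certain localisations of their module categories agree. We lift this to an exact equivalence between subcategories of the module categories, without using a Serre functor. We then give a necessary and sufficient condition for the two algebras to be nearly Morita equivalent. It applies to every mutation and recovers the theorem of Buan, Marsh and Reiten. Finally, we characterise the pairs of algebras that are related by a mutation in an algebraic triangulated category. For a simple mutation at a vertex with no loop and no minimal relation from the vertex to itself, this shows that the converse of the theorem of Marsh and Palu holds.

## Introduction and main results

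We answer two questions about the endomorphism algebras of a rigid object and of its mutation: when are they nearly Morita equivalent, and which pairs of algebras occur? An example from [MP] shows what to expect.

The cluster category of type $A_4$ contains a rigid object whose endomorphism algebra $\Lambda$ is the path algebra of $T_1\to T_2\to T_3$. Mutation at $T_2$ gives the algebra $\Lambda'$ with quiver $T_2^*\to T_1\to T_3$ and radical square zero. Let $S$ and $S'$ be the simple modules at $T_2$ and $T_2^*$. The ideal quotients $\operatorname{mod}\Lambda/(S)$ and $\operatorname{mod}\Lambda'/(S')$ have five and four indecomposable objects, so they are not equivalent. However, four indecomposable $\Lambda$-modules have no copy of $S$ in their socle, and four indecomposable $\Lambda'$-modules have no copy of $S'$ in their top. These two sets of modules span equivalent categories.

In general, let $T=\overline T\oplus R$ be a basic rigid object in a Hom-finite, Krull–Schmidt triangulated category $\mathcal C$. Minimal right and left $\operatorname{add}\overline T$-approximations of $R$ give triangles
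$$R^*\to B\to R\to\Sigma R^*,\qquad R\to B^\circ\to{}^*R\to\Sigma R. \tag{0.1}$$
The mutation of $T$ is $T'=\overline T\oplus R^*$. Put $\Lambda=\operatorname{End}T$ and $\Lambda'=\operatorname{End}T'$, and let $e,e'$ be the idempotents given by $\overline T$. Let $\mathcal B$ and $\mathcal B'$ consist of the modules annihilated by $e$ and by $e'$.

We call the algebras *nearly Morita equivalent* if $\operatorname{mod}\Lambda/(\mathcal B)\simeq\operatorname{mod}\Lambda'/(\mathcal B')$. If $R$ is indecomposable and its vertex carries no loop, then $\mathcal B=\operatorname{add}S$ for a simple module $S$, and this is Ringel's notion. Nearly Morita equivalence is known for cluster-tilting objects in acyclic cluster categories [BMR], for simple $2$-periodic mutations ([Ya], using [Pl]), and for mutations of quivers with potential [BIRS].

Let $\mathcal R$ be the class of epimorphisms in $\operatorname{mod}\Lambda$ with kernel in $\mathcal B$. Let $\mathcal R^*$ be the class of monomorphisms in $\operatorname{mod}\Lambda'$ with cokernel in $\mathcal B'$. When $\mathcal C$ has a Serre functor, Marsh and Palu [MP] prove the *pseudo-Morita equivalence*
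$$(\operatorname{mod}\Lambda)_{\mathcal R}\simeq(\operatorname{mod}\Lambda')_{\mathcal R^*}.$$
They point out that it does not give back the result of [BMR]. Liu [Li] extended it to extriangulated categories, replacing the Serre functor by hypotheses on twin cotorsion pairs. In both papers $T'$ is taken to be rigid. We work in triangulated categories and make none of these assumptions.

Put $\mathcal F=\{M\mid\operatorname{Hom}_\Lambda(\mathcal B,M)=0\}$ and $\mathcal T'=\{N\mid\operatorname{Hom}_{\Lambda'}(N,\mathcal B')=0\}$.

**Theorem A.** *There are equivalences*
$$(\operatorname{mod}\Lambda)_{\mathcal R}\simeq\mathcal F\simeq\mathcal T'\simeq(\operatorname{mod}\Lambda')_{\mathcal R^*},$$
*and the middle one is an equivalence of exact categories.*

Theorem A still concerns only part of each module category. The next result describes the whole of the two ideal quotients. Let $\underline{\mathcal C}=\mathcal C/(\overline T^\perp)$, and let $\mathcal Z^-$ and $\mathcal Z^+$ be the images in $\underline{\mathcal C}$ of $\operatorname{add}(T*{}^*R)$ and $\operatorname{add}(T'*R)$. Write $\operatorname{Sub}W$ for the category of finitely generated modules that embed in a finite sum of copies of $W$, and $D$ for the $k$-dual.

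**Theorem B.** *There are equivalences*
$$\operatorname{mod}\Lambda/(\mathcal B)\simeq\operatorname{Sub}D\mathcal Z^-(\overline T,-),\qquad \operatorname{mod}\Lambda'/(\mathcal B')\simeq\operatorname{Sub}D\mathcal Z^+(\overline T,-).$$
*The algebras $\Lambda$ and $\Lambda'$ are nearly Morita equivalent if and only if there is an equivalence $\mathcal Z^-\simeq\mathcal Z^+$ carrying $\operatorname{add}\overline T$ onto $\operatorname{add}\overline T$.*

*Suppose that $\Lambda/\Lambda e\Lambda$ is semisimple, as it is when $R$ is indecomposable without a loop. Then this condition says that there is an algebra isomorphism*
$$\operatorname{End}_{\underline{\mathcal C}}(T\oplus{}^*R)\;\cong\;\operatorname{End}_{\underline{\mathcal C}}(T\oplus R^*)$$
*which matches the idempotents given by $\overline T$.*

For a simple mutation of a cluster-tilting object in an acyclic cluster category, there is no loop and ${}^*R\cong R^*$. So Theorem B contains the theorem of [BMR]. Corollary 3.6 shows that $2$-periodicity is almost necessary for an equivalence obtained in the manner of [BMR].

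Our last result determines what mutation preserves. An *exchange datum* between two algebras with idempotents consists of two morphisms and a subalgebra, subject to four exactness conditions (Definition 4.1). Its definition involves no triangulated category.

**Theorem C.** *Let $(\Lambda,e)$ and $(\Lambda',e')$ be basic finite-dimensional algebras with idempotents. They arise as above from a mutation in an algebraic triangulated category if and only if they admit an exchange datum. In that case one may choose the category to have a Serre functor, and $T'$ to be rigid.*

**Corollary.** *Suppose that $\Lambda/\Lambda e\Lambda=k=\Lambda'/\Lambda'e'\Lambda'$, and that the corresponding simple modules satisfy $\operatorname{Ext}^2_\Lambda(S,S)=0=\operatorname{Ext}^2_{\Lambda'}(S',S')$. Then $(\Lambda,e)$ and $(\Lambda',e')$ arise from a mutation if and only if they are pseudo-Morita equivalent.*

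The hypothesis on $\operatorname{Ext}^2$ cannot be removed (Subsection 5.2). For non-algebraic categories, we prove that an exchange datum is necessary only when $\Lambda/\Lambda e\Lambda=k$ (Proposition 4.2).

Theorems B and C are the main contributions. The functors in Theorem A are reflection functors in the style of [BGP]. In the algebraic case, that theorem is closely related to the silting theorems of [BZ, XYZ]. The category $\underline{\mathcal C}$ was studied in [BM12, Sh].

Subsection 3.1 uses ideas from relative homological algebra [AS] and from Rump's theory of almost abelian categories [Ru]. It overlaps with two recent papers. Schlegel [Sc] shows that certain ideal quotients of functorially finite torsion-free classes are again such classes. Enomoto [En] studies ideal quotients by Serre subcategories as strict $\tau$-categories. We claim no priority for that subsection, and include proofs because we need an explicit list of projective objects, with no finiteness assumption on $\mathcal B$.

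Theorems A, B and C are proved in Sections 2, 3 and 4 respectively.

## 1. Setup and notation

Categories and functors are linear over a field $k$. Algebras are finite-dimensional, and modules are right modules. We view a module over $\operatorname{End}V$ as a contravariant functor on $\operatorname{add}V$.

We write $(\mathcal X)$ for the ideal of morphisms factoring through $\operatorname{add}\mathcal X$. The class $X*Y$ consists of the middle terms $Z$ of triangles $X_0\to Z\to Y_0\to\Sigma X_0$ with $X_0\in\operatorname{add}X$ and $Y_0\in\operatorname{add}Y$. We keep the notation of the introduction; in particular $\mathcal C(T,\Sigma T)=0$.

Put $\overline T^\perp=\{Z\mid\mathcal C(\overline T,Z)=0\}$. The cone of a right $\operatorname{add}\overline T$-approximation lies in $\overline T^\perp$. Hence, as in [BM13, Lemma 2.3],
$$u\in(\overline T^\perp)\iff\mathcal C(\overline T,u)=0.\tag{1.1}$$

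The object $T'$ need not be rigid. In $D^b(\operatorname{mod}k)$, take $\overline T=k$ and $R=\Sigma^2k$; then $T'=k\oplus\Sigma k$. We will use the following weaker property instead.

**Definition 1.1.** An *exchange triangle* is a triangle $X\xrightarrow{a}B\xrightarrow{b}Y\xrightarrow{c}\Sigma X$ with $B\in\operatorname{add}\overline T$, such that $a$ is a left $\operatorname{add}\overline T$-approximation, $b$ is a right $\operatorname{add}\overline T$-approximation, and every morphism $X\to Y$ lies in $(\overline T)$.

**Lemma 1.2.** *Both triangles in (0.1) are exchange triangles, and $T\oplus R^*$ and $T\oplus{}^*R$ are basic. Every exchange triangle has the following properties.*

*(a) $\mathcal C(\overline T,\Sigma X)=0=\mathcal C(Y,\Sigma\overline T)$.*

*(b) $\operatorname{End}(X)/(\overline T)\cong\operatorname{End}(Y)/(\overline T)$.*

*(c) For $V\in\operatorname{add}(\overline T\oplus X)$ and $W\in\operatorname{add}(\overline T\oplus Y)$, the sequences*
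$$\mathcal C(V,X)\to\mathcal C(V,B)\to\mathcal C(V,Y)\to0,\qquad \mathcal C(Y,W)\to\mathcal C(B,W)\to\mathcal C(X,W)\to0$$
*are exact.*

*Proof.* Parts (a) and (c) follow from the long exact sequences, the definition and the rigidity of $\overline T$. Part (b) is the argument of [IY]. By (a), the maps $x\mapsto(\Sigma x)c$ and $y\mapsto cy$ are surjections from $\operatorname{End}X$ and $\operatorname{End}Y$ onto $\mathcal C(Y,\Sigma X)$. Their kernels are the ideals $(\overline T)$. The resulting bijection, defined by $(\Sigma x)c=cy$, is multiplicative.

Since $\mathcal C(R,\Sigma T)=0$, every morphism $R^*\to T$ factors through $R^*\to B$. So the first triangle of (0.1) is an exchange triangle. A summand of $R^*$ in $\operatorname{add}\overline T$ would split off $B$ and be killed by $B\to R$, so it is zero by minimality. A common summand of $R^*$ and $R$ has its identity in $(\overline T)$, so it is zero too. Now (b) shows that $T\oplus R^*$ is basic. The second triangle is dual. ∎

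## 2. Pseudo-Morita equivalence

For a module $M$, let $tM$ be its largest submodule in $\mathcal B$, and put $qM=M/tM$.

**Lemma 2.1.** *For any algebras with idempotents $(\Lambda,e)$ and $(\Lambda',e')$, the functors $\mathcal F\to(\operatorname{mod}\Lambda)_{\mathcal R}$ and $\mathcal T'\to(\operatorname{mod}\Lambda')_{\mathcal R^*}$ are equivalences.*

*Proof.* Since $\mathcal B$ is closed under extensions, $q$ takes values in $\mathcal F$ and inverts $\mathcal R$. The natural map $M\to qM$ lies in $\mathcal R$, and is invertible for $M\in\mathcal F$. So $q$ induces a quasi-inverse. The second assertion is dual. ∎

**Proposition 2.2.** *For any exchange triangle, the subcategory $\mathcal F$ of $\operatorname{mod}\operatorname{End}(\overline T\oplus Y)$ and the subcategory $\mathcal T'$ of $\operatorname{mod}\operatorname{End}(\overline T\oplus X)$ are equivalent as exact categories.*

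*Proof.* Since $b$ is an approximation, $(tM)(Y)=\ker M(b)$. Thus $M\in\mathcal F$ if and only if $M(b)$ is injective. Dually, $N\in\mathcal T'$ if and only if $N(a)$ is surjective.

Consider the bimodule $U=\mathcal C(\overline T\oplus X,\overline T\oplus Y)$ and the adjoint functors $\Psi=-\otimes U$ and $\Phi=\operatorname{Hom}(U,-)$. Neither functor changes the restriction of a module to $\operatorname{add}\overline T$, and the unit and counit are invertible there. The projective presentations in Lemma 1.2(c) give
$$(\Psi M)(X)=\operatorname{coker}M(b),\qquad(\Phi N)(Y)=\ker N(a).$$
Here $(\Psi M)(a)$ is the projection and $(\Phi N)(b)$ is the inclusion. Hence $\Psi M\in\mathcal T'$ and $\Phi N\in\mathcal F$.

By naturality, the unit at $Y$ is the map $M(Y)\to\operatorname{im}M(b)$, and the counit at $X$ is the map $N(B)/\ker N(a)\to N(X)$. These are invertible for $M\in\mathcal F$ and $N\in\mathcal T'$. Both restricted functors are exact by the snake lemma. ∎

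*Proof of Theorem A.* Apply Proposition 2.2 to the first triangle of (0.1), and use Lemma 2.1. ∎

## 3. Nearly Morita equivalence

### 3.1. Quotients of module categories

In this subsection, $\Lambda$ is any algebra and $I$ is any ideal. Put $\mathcal B=\operatorname{mod}\Lambda/I$ and $\mathcal D=\operatorname{mod}\Lambda/(\mathcal B)$. We still write $tN$ for the largest submodule of $N$ in $\mathcal B$. For $f:M\to N$ we have
$$f\in(\mathcal B)\iff f(MI)=0\iff f(M)\subseteq tN.\tag{3.1}$$

**Lemma 3.1.** *Injections are monomorphisms in $\mathcal D$, and surjections are epimorphisms. A morphism $f:M\to N$ has kernel $f^{-1}(tN)\to M$ and cokernel $N\to N/f(M)I$ in $\mathcal D$.*

*Proof.* The first sentence follows from (3.1). Also by (3.1), $fg\in(\mathcal B)$ exactly when $g$ has image in $f^{-1}(tN)$, and $gf\in(\mathcal B)$ exactly when $g$ kills $f(M)I$. The resulting factorisations are unique in $\mathcal D$ by the first sentence. ∎

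Call an object $P$ of $\mathcal D$ *projective* if $\mathcal D(P,p)$ is surjective for every cokernel morphism $p$. With $\tau$ the Auslander–Reiten translation, put
$$\mathcal P=\{P\mid\tau P\in\mathcal B\}=\operatorname{add}(\Lambda,\tau^{-1}\mathcal B),$$
and let $\underline{\mathcal P}$ be its essential image in $\mathcal D$.

We use Auslander's defect formula in the following form [ARS, Corollary IV.4.4]. Given an exact sequence $0\to L\to E\to M\to0$ and a module $P$, every morphism $P\to M$ lifts to $E$ if and only if every morphism $L\to\tau P$ extends to $E$.

**Proposition 3.2.** *The projective objects of $\mathcal D$ are those of $\underline{\mathcal P}$. Every object is the target of a cokernel morphism from a projective object.*

*Proof.* By Lemma 3.1, a cokernel morphism is isomorphic to a projection $p:N\to N/LI$, where $L$ is a submodule of $N$. Consider the exact sequence
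$$0\to L\to N\oplus L/LI\to N/LI\to0.$$
Every morphism from $L$ to an object of $\mathcal B$ extends to the middle term. So for $P\in\mathcal P$, every morphism $P\to N/LI$ lifts to the middle term. Since $L/LI$ vanishes in $\mathcal D$, the object $P$ is projective.

Now let $M$ be any module. The translation $\tau$ is an equivalence from the projectively stable category to the injectively stable one. So the inclusion $t\tau M\to\tau M$ corresponds to a morphism $g:\tau^{-1}(t\tau M)\to M$. For $P\in\mathcal P$, every morphism $\tau P\to\tau M$ lands in $t\tau M$. Hence every morphism $P\to M$ factors through $g$, up to a morphism factoring through a projective module. Adding a projective cover to $g$ gives a surjective right $\mathcal P$-approximation $p:P_0\to M$.

Let $i:L\to P_0$ be the kernel of $p$ in $\operatorname{mod}\Lambda$. Each $C\in\mathcal B$ is the sum of $\tau\tau^{-1}C$ and an injective module. So the defect formula shows that every morphism $L\to C$ extends along $i$. Consequently, if $fi\in(\mathcal B)$, then $fi=f'i$ for some $f'\in(\mathcal B)$, and $f-f'$ factors through $p$. Since $p$ is an epimorphism in $\mathcal D$, it is a cokernel of $i$ there.

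If $M$ is projective in $\mathcal D$, then $p$ splits in $\mathcal D$. By the Krull–Schmidt property, $M\in\underline{\mathcal P}$. ∎

For $M\in\mathcal D$, let $hM$ be the restriction of $\mathcal D(-,M)$ to $\underline{\mathcal P}$.

**Theorem 3.3.** *Let $(\Lambda,I)$ and $(\Lambda',I')$ be algebras with ideals.*

*(a) The functor $h$ is an equivalence $\mathcal D\to\operatorname{Sub}h(D\Lambda)$. We have $\mathcal D\simeq\mathcal D'$ if and only if some equivalence $\underline{\mathcal P}\simeq\underline{\mathcal P}'$ carries $\operatorname{Sub}h(D\Lambda)$ onto $\operatorname{Sub}h(D\Lambda')$.*

*(b) Suppose that $I=\Lambda e\Lambda$ and $I'=\Lambda'e'\Lambda'$. Then $\mathcal D\simeq\operatorname{Sub}D\underline{\mathcal P}(e\Lambda,-)$. We have $\mathcal D\simeq\mathcal D'$ if and only if some equivalence $\underline{\mathcal P}\simeq\underline{\mathcal P}'$ carries $\operatorname{add}e\Lambda$ onto $\operatorname{add}e'\Lambda'$.*

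*Proof.* The functor $h$ preserves kernels and sends cokernel morphisms to epimorphisms. Given $M$, choose cokernel morphisms $P_0\to M$ and $P_1\to K$ with $P_0,P_1\in\underline{\mathcal P}$, where $K$ is the kernel of the first. Then $M$ is the cokernel of $P_1\to P_0$ in $\mathcal D$, and $hP_1\to hP_0\to hM\to0$ is exact. By Yoneda's lemma, both $\mathcal D(M,N)$ and $\operatorname{Hom}(hM,hN)$ are the kernel of $\mathcal D(P_0,N)\to\mathcal D(P_1,N)$. Thus $h$ is fully faithful.

Let $J$ be an object such that every object of $\mathcal D$ has a monomorphism to some $J^n$. Then $h$ takes values in $\operatorname{Sub}hJ$. Conversely, a finitely generated submodule of $hJ^n$ is the image of $hf$ for some $f:P\to J^n$ with $P\in\underline{\mathcal P}$. Let $p:P\to M$ be the cokernel of the kernel of $f$. Then $p$ and $f$ have the same kernel, and $hp$ is onto. So $\operatorname{im}hf\cong hM$, and $\mathcal D\simeq\operatorname{Sub}hJ$.

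(a) We may take $J=D\Lambda$ by Lemma 3.1. An equivalence $\mathcal D\simeq\mathcal D'$ preserves projective objects, so it restricts to an equivalence $\underline{\mathcal P}\simeq\underline{\mathcal P}'$ compatible with $h$. The converse is clear.

(b) Now $f:M\to N$ lies in $(\mathcal B)$ if and only if $f(Me)=0$. For $J=D(\Lambda e)$ this gives
$$\mathcal D(e\Lambda,M)=Me,\qquad\mathcal D(M,J)=D(Me).$$
There is a morphism $M\to J^n$ which is injective on $Me$, and is therefore a monomorphism in $\mathcal D$. Since $hJ=D\underline{\mathcal P}(e\Lambda,-)$, we obtain the first assertion and the "if" part of the second.

By Lemma 3.1, $f$ is an epimorphism in $\mathcal D$ if and only if $f(Me)=Ne$. So $\mathcal D(e\Lambda,-)$ sends all epimorphisms to surjections, and every object receives an epimorphism from some $(e\Lambda)^n$. Hence $\operatorname{add}e\Lambda$ consists exactly of the objects $P$ for which $\mathcal D(P,-)$ sends all epimorphisms to surjections. This class is preserved by any equivalence. ∎

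**Remark 3.4.** If $I$ is the annihilator of a simple module $S$, then $\mathcal D=\operatorname{mod}\Lambda/(S)$ and $\mathcal P=\operatorname{add}(\Lambda\oplus\tau^{-1}S)$. So part (a) also gives a criterion for Ringel's original notion at a vertex with loops.

### 3.2. Main result

Fix an exchange triangle $X\xrightarrow aB\xrightarrow bY\xrightarrow c\Sigma X$. Put $V=\overline T\oplus X$ and $H=\mathcal C(V,-)$. Form $\mathcal B$, $\mathcal D$ and $\mathcal P$ for the algebra $\operatorname{End}V$ and the ideal generated by the idempotent $e$ of $\overline T$. By (1.1), $H$ induces a faithful functor $\underline{\mathcal C}\to\mathcal D$.

Suppose that $V_1\to V_0\to Z\to\Sigma V_1$ is a triangle with $V_0,V_1\in\operatorname{add}V$, and that $H$ kills its last morphism. Then $HV_1\to HV_0\to HZ\to0$ is a projective presentation. A morphism $HZ\to HN$ is thus given by a morphism $V_0\to N$ vanishing on $V_1$, and this factors through $Z$. Therefore
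$$\underline{\mathcal C}(Z,N)\xrightarrow{\ \sim\ }\mathcal D(HZ,HN)\quad\text{for all }N\in\mathcal C.\tag{3.2}$$

**Proposition 3.5.** *Let $\mathcal Z$ be the image of $\operatorname{add}(V*Y)$ in $\underline{\mathcal C}$. Then $H$ induces an equivalence $\mathcal Z\to\underline{\mathcal P}$. If $\operatorname{End}(X)/(\overline T)$ is semisimple, then $\mathcal Z=\operatorname{add}(V\oplus Y)$ in $\underline{\mathcal C}$.*

*Proof.* Up to adding a summand, an object $Z$ of $V*Y$ lies in a triangle
$$V_0\to Z\xrightarrow{s}Y^n\xrightarrow{\delta}\Sigma V_0,\qquad V_0\in\operatorname{add}V.$$
Since $\mathcal C(\overline T,\Sigma V)=0$, we have $\delta b^n=0$. So $\delta=(\Sigma g)c^n$ for some $g:X^n\to V_0$, and every $g$ occurs for some $Z$. The homotopy pushout form of the octahedral axiom [LN, Proposition 1.20] gives a triangle
$$X^n\xrightarrow{(g,\,a^n)}V_0\oplus B^n\longrightarrow Z\xrightarrow{\pm c^ns}\Sigma X^n.\tag{3.3}$$
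By Lemma 1.2(c), $Hc=0$. So (3.2) applies to $Z$, and $H$ is fully faithful on $\mathcal Z$.

Let $M$ be a module presented by $Hf$, where $f:V_1\to V_0$ is a morphism in $\operatorname{add}V$. The cokernel of $\mathcal C(f,V)$ is the sum of the transpose $\operatorname{Tr}M$ and a projective module, which is zero if the presentation is minimal. This cokernel is annihilated by $e$ exactly when every morphism $V_1\to\overline T$ factors through $f$. That is the case for $f=(g,a^n)$, so $HZ\in\mathcal P$.

Conversely, let $M\in\mathcal P$ have minimal presentation $Hf$. Every morphism $V_1\to\overline T$ factors through the radical morphism $f$. So $V_1$ has no nonzero summand in $\operatorname{add}\overline T$, and we can write $V_1\oplus X_2=X^n$. Put $g=f\oplus1_{X_2}$. Then $a^n$ factors through $g$, so the corresponding object $Z$ satisfies $HZ\cong M\oplus HB^n$. Since $\mathcal Z$ is Krull–Schmidt, $H:\mathcal Z\to\underline{\mathcal P}$ is dense.

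Finally, put $Q=\operatorname{End}(V)/(\overline T)$. The module $HY$ is presented by $Ha$, and the cokernel of $\mathcal C(a,V)$ is $Q$. Hence $HY$ is the sum of $\tau^{-1}DQ$ and a projective module. If $Q$ is semisimple, then $\mathcal B=\operatorname{add}DQ$, and so $\mathcal P=\operatorname{add}H(V\oplus Y)$. ∎

*Proof of Theorem B.* Apply Proposition 3.5 to the second triangle of (0.1), where $V=T$, and to the first, where $V=T'$. We obtain equivalences $\mathcal Z^-\simeq\underline{\mathcal P}$ and $\mathcal Z^+\simeq\underline{\mathcal P}'$, sending $\overline T$ to $e\Lambda$ and to $e'\Lambda'$. The first two assertions now follow from Theorem 3.3(b).

If $\Lambda/\Lambda e\Lambda$ is semisimple, then so is $\Lambda'/\Lambda'e'\Lambda'$, by Lemma 1.2(b). Hence $\mathcal Z^-=\operatorname{add}(T\oplus{}^*R)$ and $\mathcal Z^+=\operatorname{add}(T\oplus R^*)$. Both generators are basic in $\mathcal C$. They remain basic in $\underline{\mathcal C}$, where their summands in $\overline T^\perp$ become zero. So an equivalence preserving $\operatorname{add}\overline T$ exists exactly when the stated algebra isomorphism does. ∎

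### 3.3. Periodic mutations

The equivalence of [BMR] arises because both quotients are the same subquotient of $\mathcal C$. We can say exactly when this happens.

**Corollary 3.6.** *Assume that $T'$ is rigid. The images of $T*\Sigma T$ and $T'*\Sigma T'$ in $\underline{\mathcal C}$ are equivalent to $\operatorname{mod}\Lambda/(\mathcal B)$ and $\operatorname{mod}\Lambda'/(\mathcal B')$. These images coincide if and only if $\mathcal Z^-=\mathcal Z^+$. For $R$ indecomposable without a loop, this holds if and only if either ${}^*R\cong R^*$, or both ${}^*R$ and $R^*$ lie in $\overline T^\perp$.*

*Proof.* Let $V$ be $T$ or $T'$. Since $V$ is rigid, (3.2) holds for all $Z\in V*\Sigma V$, and every module has the form $HZ$ for such a $Z$. Thus $H:\underline{\mathcal C}\to\mathcal D$ has a fully faithful left adjoint, whose essential image is the image of $V*\Sigma V$.

By (3.3) and Proposition 3.5, $\mathcal Z$ is the subcategory of projective objects of this image. Left adjoints preserve cokernels, so the image consists of the cokernels in $\underline{\mathcal C}$ of the morphisms of $\mathcal Z$. Hence the image and $\mathcal Z$ determine each other.

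In the last case, ${}^*R$ and $R^*$ are indecomposable, and neither is a summand of $T$. So $\operatorname{add}(T\oplus{}^*R)=\operatorname{add}(T\oplus R^*)$ in $\underline{\mathcal C}$ if and only if they both vanish there or they are isomorphic in $\mathcal C$. ∎

## 4. A converse

### 4.1. Exchange data

Let $(\Lambda,e)$ and $(\Lambda',e')$ be basic algebras with idempotents. Put $R=(1-e)\Lambda$ and $R^*=(1-e')\Lambda'$. An isomorphism $e\Lambda e\cong e'\Lambda'e'$ identifies $\operatorname{add}e\Lambda$ with $\operatorname{add}e'\Lambda'$. We then write $\overline T$ for both $e\Lambda$ and $e'\Lambda'$.

**Definition 4.1.** An *exchange datum* consists of:

- an isomorphism $e\Lambda e\cong e'\Lambda'e'$;
- an object $B\in\operatorname{add}\overline T$, a $\Lambda'$-morphism $a:R^*\to B$ and a $\Lambda$-morphism $b:B\to R$;
- a subalgebra $G$ of the algebra of triples $(x',y,x)\in\operatorname{End}R^*\times\operatorname{End}B\times\operatorname{End}R$ with $ax'=ya$ and $by=xb$.

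These must satisfy two conditions.

**(E1)** The following sequences, induced by $a$ and $b$, are exact:
$$\operatorname{Hom}(\overline T,R^*)\to\operatorname{Hom}(\overline T,B)\to\operatorname{Hom}(\overline T,R)\to0,$$
$$\operatorname{Hom}(R,\overline T)\to\operatorname{Hom}(B,\overline T)\to\operatorname{Hom}(R^*,\overline T)\to0.$$

**(E2)** The maps $\partial v=(va,av,0)$ and $\partial'u=(0,ub,bu)$ take values in $G$. With $\pi,\pi'$ the projections, the following sequences are exact:
$$\operatorname{Hom}(B,R^*)\xrightarrow{\partial}G\xrightarrow{\pi}\operatorname{End}R\to0,\qquad \operatorname{Hom}(R,B)\xrightarrow{\partial'}G\xrightarrow{\pi'}\operatorname{End}R^*\to0.$$

The composite $ba$ has no meaning here. However, (E1) gives $b(av)=0$ and $(ub)a=0$, so $\partial v$ and $\partial'u$ are commuting triples.

### 4.2. Proof of Theorem C

**Necessity.** Write $\mathcal C$ as the stable category of a Frobenius category, and realise the first triangle of (0.1) by a conflation $R^*\xrightarrow aB\xrightarrow bR$. Condition (E1) is part of Lemma 1.2(c).

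Let $G$ consist of the stable classes of the endomorphisms of this conflation. It contains the images of $\partial$ and $\partial'$. Since $\operatorname{Ext}^1(B,R^*)=0$, every endomorphism of $R$ extends to the conflation, so $\pi$ is onto.

Suppose that $(x',y,x)$ is an endomorphism of the conflation and that $x$ factors through a projective object. Then $x=bu$, where $u$ also factors through a projective object. The endomorphism $(x',y-ub,0)$ has the same stable class. Since $a$ is a kernel of $b$, it has the form $(va,av,0)$. This proves that the first sequence of (E2) is exact. The second is dual.

**Sufficiency.** Fix an exchange datum.

*Step 1: a dg category.* We define a dg category $\mathcal G$ concentrated in degrees $-1$ and $0$. Its objects are the sequences $\mathbf X=(X_2\xrightarrow{a_X}X_1\xrightarrow{b_X}X_0)$ of the form
$$\mathbf R=(R^*\xrightarrow aB\xrightarrow bR)\qquad\text{or}\qquad\mathbf V=(0\to V\xrightarrow{1}V),\quad V\in\operatorname{add}\overline T.$$
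The space $\mathcal G^0(\mathbf X,\mathbf Y)$ consists of all triples $(x',y,x)$ making the two squares commute, except that $\mathcal G^0(\mathbf R,\mathbf R)=G$. Triples are composed componentwise. This is well defined, because any composite $\mathbf R\to\mathbf V\to\mathbf R$ lies in the image of $\partial'$.

Put $\mathcal G^{-1}(\mathbf X,\mathbf Y)=\operatorname{Hom}(X_1,Y_2)$. For $v$ of degree $-1$ and $\xi=(x',y,x)$, set
$$dv=(va_X,\,a_Yv,\,0),\qquad\xi\circ v=x'v,\qquad v\circ\xi=vy.$$
Composition is associative. Commutativity of the left-hand squares gives $d(\xi v)=\xi\,dv$ and $d(v\xi)=(dv)\xi$. For $v,w$ both of degree $-1$, we have $(dv)w=v(dw)$. So the Leibniz rule holds.

The first sequences of (E1) and (E2) show that $(x',y,x)\mapsto x$ induces isomorphisms
$$H^0\mathcal G(\mathbf X,\mathbf Y)\cong\operatorname{Hom}_\Lambda(X_0,Y_0).$$
Let $\Gamma$ be the dg endomorphism algebra of $\overline{\mathbf T}\oplus\mathbf R$. It is finite-dimensional, so $\mathcal C=\operatorname{per}\Gamma$ is Hom-finite, Krull–Schmidt and algebraic. The object $T=\overline{\mathbf T}\oplus\mathbf R$ is silting, hence rigid, and $\operatorname{End}T\cong\Lambda$.

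By (E1), $\beta=(0,1_B,b):\mathbf B\to\mathbf R$ is a right $\operatorname{add}\overline{\mathbf T}$-approximation. Complete it to a triangle $\mathbf R^*\to\mathbf B\to\mathbf R\to\Sigma\mathbf R^*$.

*Step 2: the mutated algebra.* Send $\mathbf X$ to the complex $X_2\to X_1$ of projective $\Lambda'$-modules, placed in degrees $-1$ and $0$. This is a dg functor, so it induces a triangle functor $F:\mathcal C\to K^b(\operatorname{proj}\Lambda')$. Now $F\beta$ is the canonical map from $B$ to the cone of $a$, so $F\mathbf R^*\cong R^*$. We obtain an algebra homomorphism
$$F:\operatorname{End}(\overline{\mathbf T}\oplus\mathbf R^*)\to\Lambda'.$$
We check that it is bijective on each block.

The maps $\mathcal G(\overline{\mathbf T},\mathbf Y)\to\operatorname{Hom}^\bullet(\overline T,F\mathbf Y)$ are isomorphisms of complexes. So $F$ is bijective on all morphisms with source $\overline{\mathbf T}$.

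Since $T$ is rigid, $\mathcal C(\mathbf R^*,\overline{\mathbf T})$ is the cokernel of $\operatorname{Hom}(R,\overline T)\to\operatorname{Hom}(B,\overline T)$. By the second sequence of (E1), $F$ maps it bijectively onto $\operatorname{Hom}(R^*,\overline T)$.

It remains to treat $\operatorname{End}\mathbf R^*$. Its elements are represented by homotopy commutative squares, that is, by triples
$$(y,\xi,v)\in\operatorname{End}B\times G\times\mathcal G^{-1}(\mathbf B,\mathbf R)\quad\text{with}\quad\beta y-\xi\beta=dv.$$
The triples $(0,dw,-w\beta)$ with $w\in\mathcal G^{-1}(\mathbf R,\mathbf R)$, and $(u\beta,\beta u,0)$ with $u\in\mathcal G^0(\mathbf R,\mathbf B)$, are null-homotopic.

The map $w\mapsto w\beta$ is the identity of $\operatorname{Hom}(B,R^*)$. So every class has a representative with $v=0$, and then $y$ is the middle component of $\xi$. This gives a surjection $G\to\operatorname{End}\mathbf R^*$. It kills $\partial'u=\beta u$ for all $u$, and its composite with $F$ is $\pi'$. By the second sequence of (E2), $F:\operatorname{End}\mathbf R^*\to\operatorname{End}R^*$ is bijective.

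Thus $T'=\overline{\mathbf T}\oplus\mathbf R^*$ has endomorphism algebra $\Lambda'$, with the required idempotent. Since $\Lambda'$ is basic, $\mathbf R^*$ has no nonzero summand in $\operatorname{add}\overline{\mathbf T}$. So $\beta$ is right minimal, and $T'$ is the mutation of $T$. A mutation of a silting object is silting [AI, Theorem 2.31], so $T'$ is rigid.

*Step 3: a Serre functor.* Consider the trivial extension $\widetilde\Gamma=\Gamma\oplus\Sigma^nD\Gamma$. We have $D\widetilde\Gamma\cong\Sigma^{-n}\widetilde\Gamma$, so the Nakayama functor is a Serre functor on $\operatorname{per}\widetilde\Gamma$. For $X,Y\in\mathcal C$,
$$\operatorname{Hom}(X\otimes^{\mathbf L}_\Gamma\widetilde\Gamma,\;Y\otimes^{\mathbf L}_\Gamma\widetilde\Gamma)\cong\mathcal C(X,Y)\oplus D\mathcal C(\Sigma^nY,X).$$
Since $\Gamma$ is finite-dimensional, for large $n$ the last term vanishes on $\operatorname{add}(T\oplus T'\oplus\Sigma T\oplus\Sigma T')$. So the images of $T$ and $T'$ are rigid, are related by a mutation, and have the same endomorphism algebras as before. ∎

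### 4.3. Vertices without loops

**Proposition 4.2.** *Suppose that $\Lambda/\Lambda e\Lambda=k=\Lambda'/\Lambda'e'\Lambda'$. The following are equivalent.*

*(i) The pairs arise from a mutation in a triangulated category, not necessarily algebraic.*

*(ii) There are $a,b$ satisfying (E1) and the following equality of subspaces of $\operatorname{End}B$:*
$$\{ub\mid u:R\to B,\ bu=0\}=\{av\mid v:B\to R^*,\ va=0\}.\tag{E3}$$

*(iii) There is an exchange datum.*

*Proof.* Assume (i), and take $a,b$ from (0.1). If $bu=0$, then $u=aw$ for some $w:R\to R^*$. The morphism $v=wb$ satisfies $va=0$ and $av=ub$. The other inclusion is dual. So (ii) holds.

Assume (ii). The images of $\partial$ and $\partial'$ are ideals in the algebra of all commuting triples. Hence $G=k+\operatorname{im}\partial+\operatorname{im}\partial'$ is a subalgebra. Since $\operatorname{End}R=k\oplus b\operatorname{Hom}(R,B)$, the map $\pi$ is onto, and its kernel consists of the elements $\partial v+\partial'u$ with $bu=0$. By (E3), each such $\partial'u$ lies in $\operatorname{im}\partial$. The second sequence of (E2) is treated symmetrically. So (iii) holds.

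Finally, (iii) implies (i) by Theorem C. ∎

**Lemma 4.3.** *If two basic algebras with idempotents are pseudo-Morita equivalent, then there are $a,b$ satisfying (E1).*

*Proof.* We first show that the category $\mathcal F$ determines the pair $(\Lambda/t\Lambda,e)$ up to isomorphism. Its cokernel morphisms are the surjections, so its projective objects form $\operatorname{add}q\Lambda$. Its epimorphisms are the maps $f:M\to N$ with $f(Me)=Ne$. So the objects that lift along all epimorphisms form $\operatorname{add}q(e\Lambda)$. As $\operatorname{End}(q\Lambda)=\Lambda/t\Lambda$ is basic, the claim follows.

In $K^b(\operatorname{proj}\Lambda')$, complete a minimal left $\operatorname{add}\overline T$-approximation of $R^*$ to an exchange triangle $R^*\xrightarrow aB\xrightarrow{b''}R''\to\Sigma R^*$. Put $\Lambda''=\operatorname{End}(\overline T\oplus R'')$, which is basic by Lemma 1.2. The pair $a,b''$ satisfies (E1). By Lemma 2.1 and Proposition 2.2, we have $\mathcal F\simeq\mathcal T'\simeq\mathcal F''$. So there is an isomorphism $\Lambda/t\Lambda\cong\Lambda''/t\Lambda''$ matching the idempotents.

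The ideal $t\Lambda$ consists of the morphisms between projectives which kill all morphisms from $\overline T$. Factoring it out therefore changes neither $\operatorname{Hom}(\overline T,-)$ nor the image of $\operatorname{Hom}(R,\overline T)\to\operatorname{Hom}(B,\overline T)$. The same holds for $\Lambda''$. So the isomorphism carries $b''$ to a morphism $b:B\to R$ such that $a,b$ satisfy (E1). ∎

*Proof of the Corollary.* One implication is Theorem A. For the other, take $a,b$ from Lemma 4.3. By Proposition 4.2, it suffices to check (E3).

The image of $b$ is $\operatorname{rad}R$, and $\operatorname{Ext}^2_\Lambda(S,S)=0$. Hence $\ker b$ is a quotient of a module in $\operatorname{add}\overline T$. So any $u:R\to B$ with $bu=0$ can be written as $u=fu_0$, where $u_0:R\to\overline T^{\,n}$ and $bf=0$. By (E1), $f=ag$ for some $g$. Then $v=g(u_0b)$ satisfies $av=ub$ and $va=0$.

The opposite inclusion follows dually from $\operatorname{Ext}^2_{\Lambda'}(S',S')=0$. ∎

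## 5. Examples

### 5.1. The example of type $A_4$

Let $R$ be indecomposable without a loop, and let $\overline T$ have $n$ indecomposable summands. By Proposition 3.5, the two algebras of Theorem B are the endomorphism algebras of $\Lambda\oplus\tau^{-1}S$ modulo $(S)$ and of $\Lambda'\oplus\tau^{-1}S'$ modulo $(S')$. The first has $n+2$ simple modules, less one if $S$ is projective and less one if $S$ is injective. The same holds for the second and $S'$.

In the example of the introduction, $S$ is neither projective nor injective, while $S'$ is projective and not injective. The two algebras have four and three simple modules. So Theorem B detects the failure of nearly Morita equivalence.

### 5.2. A pseudo-Morita equivalence that does not come from a mutation

Let $\Lambda$ be generated by $b:\overline T\to R$ and $u:R\to\overline T$, with the relation $bu=0$. Let $\Lambda'$ be generated by $v:\overline T\to R^*$ and $a:R^*\to\overline T$, with the relation $ava=0$. Here $\overline T$ is a single vertex. Its endomorphism algebra is $k[x]/(x^2)$ in both cases, with $x=ub$ and $x=av$ respectively. There is no loop at $R$ or $R^*$, but $\operatorname{Ext}^2_\Lambda(S,S)\ne0$.

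Both $\mathcal F$ and $\mathcal T'$ are equivalent to the category of pairs $(N,L)$, where $N$ is a $k[x]/(x^2)$-module and $L$ is a subspace with $\operatorname{im}x\subseteq L\subseteq\ker x$. For $M\in\mathcal F$ one takes $L=\operatorname{im}M(b)$, and for $M'\in\mathcal T'$ one takes $L=\ker M'(a)$. By Lemma 2.1, the algebras are pseudo-Morita equivalent.

If they arose from a mutation, the minimal approximations in the exchange triangle would satisfy (E3). Up to isomorphism, these approximations are $a$ and $b$. The left side of (E3) contains $ub\neq0$. On the right side, the morphisms $\overline T\to R^*$ that kill $a$ are the multiples of $vav$, and $a(vav)=0$. So the right side is zero, and no mutation in any triangulated category relates these algebras.
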